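# Quasimodular forms are polynomials, by Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the algebra of differential modular (quasimodular) forms for $\mathrm{SL}_2(\mathbb Z)$ is freely generated by the Eisenstein series of weights 2, 4 and 6. Read as functions of three variables, their transformation laws are local coordinates, and differentiation in these coordinates lowers the weight. Every form is therefore killed by all derivatives of high order, and so is a polynomial. The structure theorem for classical modular forms is not used. It comes out as a special case.

## 1. Introduction

### The theorem

Let $\mathbb H$ be the upper half plane, $q=e^{2\pi iz}$ and $\Gamma=\mathrm{SL}_2(\mathbb Z)$. We write $(c,d)$ for the bottom row of $\gamma\in\Gamma$, and put $j=cz+d$.

For $m\in\mathbb Z$ and $n\ge0$, let $M^n_m$ be the space of holomorphic functions $f$ on $\mathbb H$ such that

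$$f(\gamma z)=\sum_{r=0}^n f_r(z)\,c^r j^{\,m-r}\qquad\text{for all }\gamma\in\Gamma, \tag{1}$$

where the $f_r$ are holomorphic on $\mathbb H$, do not depend on $\gamma$, and have finite limits as $\operatorname{Im}z\to\infty$. These are the forms of *weight* $m$ and *depth* at most $n$. This is the definition of [Mo, §2.1], with the binomial coefficients absorbed into the $f_r$.

With $\sigma_k(l)=\sum_{s\mid l}s^k$, put

$$E_2=1-24\sum_{l\ge1}\sigma_1(l)q^l,\qquad E_4=1+240\sum_{l\ge1}\sigma_3(l)q^l,\qquad E_6=1-504\sum_{l\ge1}\sigma_5(l)q^l .$$

As in [Mo], set $g_1=\alpha E_2$, $g_2=12\alpha^2E_4$ and $g_3=8\alpha^3E_6$, where $\alpha=2\pi i/12$. These series satisfy the classical laws

$$g_1(\gamma z)=j^2g_1(z)+cj,\qquad g_2(\gamma z)=j^4g_2(z),\qquad g_3(\gamma z)=j^6g_3(z). \tag{2}$$

The laws are quoted in [Mo]. For completeness we prove them in the appendix.

**Theorem** ([Mo, Theorem 1]). *The functions $g_1,g_2,g_3$ are algebraically independent over $\mathbb C$. For all $m\in\mathbb Z$ and $n\ge0$, the monomials*

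$$g_1^{r_1}g_2^{r_2}g_3^{r_3}\qquad\text{with}\quad 2r_1+4r_2+6r_3=m,\quad r_1\le n,$$

*form a basis of $M^n_m$. In particular, $\sum_{m,n}M^n_m$ is the $\mathbb C$-algebra freely generated by $g_1,g_2,g_3$.*

### Known proofs

Movasati [Mo] computes the Gauss–Manin connection of a four-parameter family of elliptic curves and shows that its period map is a biholomorphism. He then invokes the classical theorem that modular forms are polynomials in $E_4$ and $E_6$.

The simplest proof known to me goes back to Kaneko and Zagier [KZ]. For definition (1), which is due to Nahm, see Martin–Royer [MR] and Zagier [Z, §5.3]. This proof also reduces to the classical theorem, which is the case $n=0$ of the statement being proved. Written out from (2), it has seven steps.

1. There are no nonzero modular forms of negative weight, and the discriminant $\Delta$ has no zeros.
2. The small weights are settled separately. In particular $M^0_2=0$.
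3. An induction on the weight shows that $E_4,E_6$ generate the modular forms.
4. There is no homogeneous relation between $E_4$ and $E_6$.
5. The $f_r$ in (1) are unique, and $f_n$ is modular.
6. An induction on the depth shows that $f$ is a polynomial in $E_2$ with modular coefficients.
7. Different weights and different powers of $E_2$ are separated, which with step 4 gives independence.

Steps 1 and 2 are usually deduced from the valence formula [S, Ch. VII]. It is known that this contour integration can be avoided; see [C] and [L, §2.3].

### What is new

The theorem is known, and the contribution is its proof. We keep short versions of steps 1 and 5. The other five steps are replaced by one local argument, which gives generation and independence together, in all weights and depths.

There is no valence formula, dimension count, exceptional weight, induction on weight or depth, or reduction to the classical theorem. We use only basic complex analysis, including the inverse function theorem, and the fact that $\Gamma$ is generated by $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

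Several ingredients are borrowed. Lemma 1 is a lighter version of the passage to the period domain in [Mo, Proposition 6]. Lemma 2 adapts Hecke's estimate. The construction of $\Delta$ from $E_2$ in Lemma 3 is standard [Z, §2.4]. Division by a Jacobian is used to find generators for Siegel and orthogonal modular forms by Aoki–Ibukiyama [AI] and Wang [W]. To my knowledge, the deduction of the theorem from local coordinates and Taylor's formula is new.

## 2. The proof

We let $c$ and $d$ in (1) be complex variables. Put

$$X=\{(z,v):\ z\in\mathbb H,\ v=(c,d)\in\mathbb C^2,\ j=cz+d\neq0\}.$$

The coordinates $(z,c,j)$ identify $X$ with the connected manifold $\mathbb H\times\mathbb C\times\mathbb C^*$. Each $\beta\in\Gamma$ gives an automorphism $(z,v)\mapsto(\beta z,v\beta^{-1})$ of $X$, which divides $j$ by $c_\beta z+d_\beta$. A function $F$ on $X$ is *invariant* under these automorphisms when

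$$F(\beta z,v)=F(z,v\beta)\qquad\text{for all }\beta\in\Gamma .$$

Let $\mathcal O$ be the ring of holomorphic functions of $q$ on the disc $|q|<1$, viewed as functions on $\mathbb H$. Let

$$A=\mathcal O[c,j,j^{-1}],$$

a ring of functions on $X$, graded by degree of homogeneity in $v$. Let $B\subset A$ be the subring of invariant functions. Write $B_m$ for the space of its homogeneous elements of degree $m$. Finally put $e=(0,1)$, so that $e\gamma$ is the bottom row of $\gamma$.

**Lemma 1.** *The restriction homomorphism $F\mapsto F(\,\cdot\,,e)$ is injective on $B$. It maps $\{F\in B_m:\deg_cF\le n\}$ onto $M^n_m$. The preimage of $f$ is the right side of (1).*

*Proof.* A polynomial in $(c,d)$ that vanishes at all bottom rows is zero, because each integer $c\ge1$ is coprime to infinitely many $d$. So two rational functions of $v$ that are defined and equal at all bottom rows coincide.

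If $F\in B$ restricts to $f$, then $f(\gamma z)=F(z,e\gamma)$. Hence $f$ determines $F$. If $F\in B_m$ and $\deg_cF\le n$, the same identity is (1), so $f\in M^n_m$.

Conversely, let $f\in M^n_m$, and define $F$ on $X$ by the right side of (1). At $v=e\gamma$, both $F(\beta z,v)$ and $F(z,v\beta)$ equal $f(\gamma\beta z)$. So they agree for all $v$, and $F$ is invariant. Taking $\beta=T$ gives $f_r(z+1)=f_r(z)$. As $f_r$ has a finite limit at infinity, $f_r\in\mathcal O$. Thus $F\in B_m$. ∎

**Lemma 2.** *If $m<0$, then $M^n_m=0$ for all $n$, and hence $B_m=0$.*

*Proof.* Every $\Gamma$-orbit meets the region $\operatorname{Im}z\ge\frac12$. Indeed, a point outside it can be translated so that $|\operatorname{Re}z|\le\frac12$, and then $z\mapsto-1/z$ at least doubles its imaginary part.

Let $f\in M^n_m$. By Lemma 1, $f$ and the $f_r$ lie in $\mathcal O$, so they are bounded on this region. Write any $w\in\mathbb H$ as $\gamma z$ with $\operatorname{Im}z\ge\frac12$. Then

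$$|c|\le\frac{|j|}{\operatorname{Im}z}\le2|j|,\qquad |j|^{-2}=\frac{\operatorname{Im}w}{\operatorname{Im}z}\le2\operatorname{Im}w .$$

So (1) gives $|f(w)|\le C|j|^m\le C(2\operatorname{Im}w)^{|m|/2}$, with $C$ independent of $w$. Thus $f$ tends uniformly to $0$ as $|q|\to1$. By the maximum principle, $f=0$. ∎

**Lemma 3.** *Let $W=4g_2g_3'-6g_3g_2'$, where $'=d/dz$. Then $W/q$ is a unit of $\mathcal O$.*

*Proof.* Define $\Delta=q\exp\bigl(-24\sum_{l\ge1}\sigma_1(l)q^l/l\bigr)$. Then $\Delta/q$ is a unit of $\mathcal O$, and $\Delta'/\Delta=12g_1$. By (2), the quotient $\Delta(-1/z)/(z^{12}\Delta(z))$ has logarithmic derivative $0$. It equals $1$ at $z=i$. So $\Delta(\gamma z)=j^{12}\Delta(z)$ for $\gamma=S,T$, and hence for all $\gamma\in\Gamma$.

Differentiating (2) gives $g_k'(\gamma z)=j^{2k+2}g_k'+2kc\,j^{2k+1}g_k$ for $k=2,3$. Therefore $W(\gamma z)=j^{12}W(z)$. The $q$-expansions give $W=\kappa q+O(q^2)$, where

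$$\kappa=2\pi i\cdot96\alpha^5\,(-4\cdot504-6\cdot240)\neq0 .$$

So $(W-\kappa\Delta)/\Delta^2$ lies in $\mathcal O$ and has weight $-12$. By Lemma 2 it is zero, that is, $W=\kappa\Delta$. ∎

**Proof of the theorem.** By (2) and Lemma 1, the functions

$$t_1=j^2g_1+cj,\qquad t_2=j^4g_2,\qquad t_3=j^6g_3$$

satisfy $t_k\in B_{2k}$, and they restrict to $g_1,g_2,g_3$.

*The $t_k$ are local coordinates.* Use $(c,j,q)$ as local coordinates on $X$. The three corresponding partial derivatives preserve $A$. Since $t_2$ and $t_3$ do not involve $c$,

$$\det\frac{\partial(t_1,t_2,t_3)}{\partial(c,j,q)}=\frac{j}{2\pi iq}\,\det\begin{pmatrix}4j^3g_2&j^4g_2'\\6j^5g_3&j^6g_3'\end{pmatrix}=\frac{j^{10}W}{2\pi iq}.$$

By Lemma 3 this is a unit of $A$. So $t_1,t_2,t_3$ are local coordinates at every point of $X$. In particular they are algebraically independent. Since restriction is injective on $B$, so are $g_1,g_2,g_3$.

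*Differentiation lowers the weight.* The operators $\partial_k=\partial/\partial t_k$ are defined on all of $X$ by the unique expansion

$$dF=(\partial_1F)\,dt_1+(\partial_2F)\,dt_2+(\partial_3F)\,dt_3 .$$

They preserve $A$, by the chain rule and Cramer's rule. Let $F\in B_m$. The group $\Gamma$ fixes $F$ and each $t_k$, so by uniqueness it fixes $\partial_kF$. The substitution $v\mapsto\lambda v$ multiplies $F$ by $\lambda^m$ and $t_k$ by $\lambda^{2k}$, so it multiplies $\partial_kF$ by $\lambda^{m-2k}$. Thus

$$\partial_kB_m\subset B_{m-2k}.$$

*Taylor's formula.* By Lemma 2, all partial derivatives of $F$ in the $t_k$ of order greater than $m/2$ vanish. So $F=\varphi(t_1,t_2,t_3)$ near a point of $X$, for some polynomial $\varphi$. By the identity theorem this holds on all of $X$.

Since the $t_k$ are homogeneous and algebraically independent, $\varphi(t_1,t_2,t_3)$ lies in $B_m$ exactly when every monomial of $\varphi$ has weight $m$. Its degree in $c$ is the degree of $\varphi$ in $t_1$, because $t_1$ has degree one in $c$ while $t_2,t_3$ have degree zero. So the monomials in the $t_k$ of weight $m$ and of degree at most $n$ in $t_1$ form a basis of $\{F\in B_m:\deg_cF\le n\}$. Lemma 1 carries this basis to the asserted basis of $M^n_m$. ∎

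## 3. Remarks

**Comparison with the period map.** The map $(t_1,t_2,t_3)$ plays the role of the inverse period map of [Mo]. There it must be proved bijective modulo $\Gamma$. Here it is written down directly, and only its Jacobian matters. We never determine its image or its fibres.

**If the classical theorem is granted.** Then Lemma 1 alone finishes the proof, again without induction. Substituting $c=t_1/j-jg_1$ writes $F\in B_m$ uniquely as $\sum_r h_r(z)j^{m-2r}t_1^r$ with $h_r\in\mathcal O$. The group $\Gamma$ fixes $t_1$ and preserves the set of functions of $(z,j)$. So each coefficient $h_rj^{m-2r}$ is invariant, which says that $h_r\in M^0_{m-2r}$.

**Ramanujan's relations.** The proof in [Mo] also yields these, and so does ours. Differentiating (2) shows that $g_1'-g_1^2$, $g_2'-4g_1g_2$ and $g_3'-6g_1g_3$ lie in $M^0_4$, $M^0_6$ and $M^0_8$. By the theorem these spaces are spanned by $g_2$, $g_3$ and $g_2^2$. Comparing constant terms gives

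$$g_1'=g_1^2-\tfrac1{12}g_2,\qquad g_2'=4g_1g_2-6g_3,\qquad g_3'=6g_1g_3-\tfrac13g_2^2 .$$

## Appendix: proof of the laws (2)

This classical argument uses Eisenstein's cotangent series (see [We]) and gives the three laws at once. For $\operatorname{Im}w>0$,

$$\pi\cot\pi w=-\pi i-2\pi i\sum_{l\ge1}e^{2\pi ilw}. \tag{3}$$

Since the cotangent is odd, it follows that

$$Z(u,z)=\lim_{N\to\infty}\sum_{s=-N}^{N}\pi\cot\pi(u+sz)$$

converges to an odd meromorphic function of $u\in\mathbb C$. Its poles are the points of $\Lambda=\mathbb Zz+\mathbb Z$, and they are simple with residue $1$. Clearly $Z(u+1,z)=Z(u,z)$. Telescoping and (3) give $Z(u+z,z)=Z(u,z)-2\pi i$. For small $u$, (3) also gives

$$\begin{aligned}Z(u,z)&=\pi\cot\pi u+4\pi\sum_{s,l\ge1}q^{sl}\sin2\pi lu\\&=\frac1u-\frac{\pi^2}{3}E_2(z)\,u-\frac{\pi^4}{45}E_4(z)\,u^3-\frac{2\pi^6}{945}E_6(z)\,u^5+O(u^7).\end{aligned}$$

Fix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, so that $az+b$ and $cz+d$ form a basis of $\Lambda$. Put

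$$D(u)=j^{-1}Z(u/j,\gamma z)-Z(u,z)-2\pi i\,cu/j .$$

The poles cancel, so $D$ is entire. Adding $cz+d$ to $u$ changes $D$ by $2\pi ic-2\pi ic=0$. Adding $az+b$ changes it by

$$\frac{2\pi i}{j}\bigl(-1+a(cz+d)-c(az+b)\bigr)=0 .$$

By Liouville's theorem $D$ is constant. Being odd, it is zero. The vanishing of its coefficients of $u$, $u^3$ and $u^5$ gives

$$E_2(\gamma z)=j^2E_2(z)+\frac{12}{2\pi i}\,cj,\qquad E_4(\gamma z)=j^4E_4(z),\qquad E_6(\gamma z)=j^6E_6(z),$$

which is (2). ∎
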